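\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{Reduced arc schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\length}{\mathrm{length}}

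\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a variety of characteristic zero with reduced arc scheme
is regular in codimension one. In particular, a curve is smooth if and
only if its arc scheme is reduced, which Sebag had obtained conditionally
on Berger's conjecture. We also bound the embedding dimension of a variety
with reduced arc scheme in terms of its dimension alone.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The arc scheme $J_\infty X$ of a variety $X$ parametrizes the solutions
in formal power series of the equations of $X$. In characteristic zero,
Kolchin \cite{Kolchin} proved that it is irreducible whenever $X$ is.
Whether it is reduced is a more delicate matter. It is reduced if $X$ is
smooth and, by Musta\c{t}\u{a}'s work \cite{Mustata}, if $X$ is a local
complete intersection with rational singularities. It is not reduced
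for the plane cusp.

The problem treated here is whether a singular curve, or more generally
a variety which is singular along a divisor, can have a reduced arc scheme.
Sebag excluded this for plane curves in \cite{Sebag11}. In \cite{Sebag17},
he showed that the reducedness of $J_\infty X$ forces $\Omega_X$ to be
torsion-free. From this he deduced that a local complete intersection with
reduced arc scheme is normal, and that a curve with reduced arc scheme
is smooth provided that it satisfies Berger's conjecture \cite{Berger}.
That conjecture, which dates from 1963, asserts that the module of
differentials of a singular curve has torsion. Among its classical cases
are complete intersections \cite{Berger} and curves in three-space
\cite{Herzog}.

We settle the problem with no such hypothesis:
\emph{in characteristic zero, if $J_\infty X$ is reduced, then $X$ is
regular in codimension one} (Theorem \ref{thm-main}).
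So the curves with reduced arc schemes are exactly the smooth ones, and
Sebag's normality theorem holds for all varieties satisfying Serre's
condition $(S_2)$, for instance the Cohen--Macaulay ones.

The functions on $J_\infty X$ are graded by weight. Those of weight $n$
form a coherent sheaf $P_n$ on $X$, and $P_1=\Omega_X$ (\S \ref{sec-arc}).
Instead of looking for torsion in $P_1$, we count generators of all the
$P_n$ together. For a curve, the rank of $P_n$ is the number $p(n)$ of
partitions of $n$. If $P_n$ is torsion-free, then it needs at most
a constant times $p(n)$ generators at a given point.
On the other hand, a curve of embedding dimension at least three contains
a subscheme of length five from one explicit family. We show in
\S \ref{sec-fat} that the arcs on this subscheme already require too many
generators. The generating series of their numbers dominates
\[
\Bigl(\sum_{m\in\ZZ}q^{m^2}\Bigr)\sum_{n\ge0}p(n)q^n ,
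\]
which is the character of the basic representation of the affine Lie
algebra of $\fsl_2$. The first factor is unbounded as $q\to1$, and
this produces nilpotent functions (\S \ref{sec-codim-one}).

The series which counts generators is the arc Hilbert--Poincar\'e series
of Bruschek, Mourtada and Schepers \cite{BMS}. The relation between arcs
on fat points and representations of affine Lie algebras is also known;
see \cite{FS,Feigin,vEH}. Our contribution is to transport the resulting
lower bound to an arbitrary singularity by semicontinuity, and to compare
it with the rank of $P_n$.

A similar comparison applies in every codimension. In \S \ref{sec-edim},
we prove that \emph{if $J_\infty X$ is reduced and $\dim X=d$, then all
the tangent spaces of $X$ have dimension less than $\exp(\pi\sqrt d)$}.
Our method does not show that $P_1$ itself has torsion, so it does not
prove Berger's conjecture. Nor do we decide whether $(S_2)$ follows from
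the reducedness of the arc scheme.

\begin{conv}
We fix a field $k$ of characteristic zero. A \emph{local algebra} is a
local $k$-algebra which is essentially of finite type. For a finitely
generated module $M$ over a local ring, $\mu(M)$ is its minimal number of
generators. An element of a module is \emph{torsion} if it is killed by
a nonzerodivisor. We put
\[
\varphi(q):=\prod_{j\ge1}(1-q^j),\qquad
\theta(q):=\sum_{m\in\ZZ}q^{m^2},\qquad
\sum_{n\ge0}p_d(n)q^n:=\varphi(q)^{-d}.
\]
For power series $F$ and $G$ with real coefficients, $F\succeq G$ means
that $F-G$ has non-negative coefficients.
\end{conv}

\section{Arc algebras}\label{sec-arc}

This section collects the known facts on arcs which we need.
A general reference is \cite{Vojta}.

\subsection{The weight grading}

\begin{defn}
The \emph{arc algebra} of a $k$-algebra $A$ is the $k$-algebra $J(A)$ with
\[
\Hom_k(J(A),B)=\Hom_k(A,B[[t]])
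\]
for all $k$-algebras $B$. We write the universal homomorphism
$A\to J(A)[[t]]$ as $a\mapsto a(t)=\sum_{j\ge0}a^{(j)}t^j$.
We grade $J(A)$ by giving $a^{(j)}$ the \emph{weight} $j$, and denote
the part of weight $n$ by $P_n(A)$.
\end{defn}

If $A=k[x_1,\dots,x_N]/(f_1,\dots,f_r)$, then $J(A)$ is the quotient of
the polynomial ring in the $x_i^{(j)}$ by the coefficients of the series
$f_l(x_1(t),\dots,x_N(t))$. We have $P_0(A)=A$ and $P_1(A)=\Omega_{A/k}$.
The $A$-module $P_n(A)$ is generated by the finitely many monomials of
weight $n$ in the $x_i^{(j)}$ with $j\ge1$.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item If $A\to A'$ is surjective, then so is $J(A)\to J(A')$.
\item If $A\to A'$ is a localization or is \'etale, then
$J(A')=J(A)\otimes_AA'$.
\item We have $J(A\otimes_kA')=J(A)\otimes_kJ(A')$.
\item Let $K/k$ be a finitely generated field extension with
transcendence basis $y_1,\dots,y_d$. Then $J(K)$ is the polynomial ring
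over $K$ in the $y_i^{(j)}$ with $j\ge1$. In particular,
$\dim_KP_n(K)=p_d(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three assertions follow from the universal property, together
with the unique infinitesimal lifting property in the case of (2).
For (4), apply (2) to $k[y_1,\dots,y_d]\to k(y_1,\dots,y_d)\to K$.
\end{proof}

For a scheme $X$ of finite type over $k$, the schemes $\Spec J(A)$
attached to the affine open subsets $\Spec A\subseteq X$ glue to the
\emph{arc scheme} $J_\infty X$. If $X$ is smooth, then by
Lemma \ref{lem-basic} (2), $J(A)$ is locally a polynomial ring over $A$,
and so $J_\infty X$ is reduced.

\subsection{Nilpotence and torsion}

\begin{thm}[Kolchin {\cite[Ch.\ IV, \S 17, Prop.\ 10]{Kolchin}}]
\label{thm-Kolchin}
If $A$ is a domain of finite type over $k$, then $\Spec J(A)$ is irreducible.
\end{thm}

The following consequence is the starting point of \cite{Sebag17} as well.

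\begin{prop}\label{prop-torsion-free}
Let $A$ be a $k$-algebra of finite type such that $J(A)$ is reduced.
Let $K_1,\dots,K_s$ be the residue fields of the minimal primes of $A$.
Then $A$ is reduced, the map $J(A)\to\prod_iJ(K_i)$ is injective, and
every $P_n(A)$ is a torsion-free $A$-module.
\end{prop}

\begin{proof}
Being a subring of $J(A)$, the ring $A$ is reduced. Let
$\fp_1,\dots,\fp_s$ be its minimal primes. For a field $F$, every
homomorphism $A\to F[[t]]$ factors through some $A/\fp_i$. Hence the
closed subsets $\Spec J(A/\fp_i)$ cover $\Spec J(A)$.

The ring $J(K_i)$ is a domain and a localization of $J(A/\fp_i)$.
So the kernel of $J(A/\fp_i)\to J(K_i)$ is a minimal prime. By
Theorem \ref{thm-Kolchin}, it is the nilradical. It follows that every
element in the kernel of $J(A)\to\prod_iJ(K_i)$ is nilpotent, hence zero.
Finally, a nonzerodivisor of $A$ is invertible in each $K_i$, which gives
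the last assertion.
\end{proof}

\subsection{The arc Hilbert--Poincar\'e series}

\begin{defn}[cf.\ \cite{BMS}]
For a local algebra $R$ with residue field $\kappa$, we put
\[
H_R(q):=\sum_{n\ge0}\mu(P_n(R))\,q^n .
\]
Equivalently, $H_R$ is the Hilbert series of the graded $\kappa$-algebra
$J(R)\otimes_R\kappa$.
\end{defn}

Arcs are always taken over $k$, even when $\kappa$ is transcendental over $k$.

\begin{lem}\label{lem-series}
\begin{enumerate}
\item If $R\to R'$ is a surjection of local algebras, then
$H_R\succeq H_{R'}$.
\item If $R\to R'$ is a finite \'etale homomorphism of local algebras,
then $H_R=H_{R'}$.
\item Let $\Lambda$ be a finite local $k$-algebra with residue field $k$,
and $\kappa/k$ a finitely generated field extension of transcendence
degree $r$. Then $H_{\kappa\otimes_k\Lambda}=\varphi^{-r}H_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions follow from Lemma \ref{lem-basic} (1) and (2).
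In the third one, the graded algebra in question is
$J(\kappa)\otimes_k(J(\Lambda)\otimes_\Lambda k)$ by
Lemma \ref{lem-basic} (3), and we apply Lemma \ref{lem-basic} (4).
\end{proof}

\section{Arcs on fat points}\label{sec-fat}

In this section, we bound $H_\Lambda$ from below for two kinds of
Artinian algebras $\Lambda$.

\subsection{The basic representation}

Let $\fg:=\fsl_2(\CC)$, and let $E\in\fg$ be a nonzero nilpotent element.
The affine Lie algebra of $\fg$ is spanned by elements $a_i$, for
$a\in\fg$ and $i\in\ZZ$, and a central element $c$, with
\[
[a_i,b_j]=[a,b]_{i+j}+i\,\delta_{i+j,0}\,\mathrm{tr}(ab)\,c .
\]
Its \emph{basic representation} $L$ is the irreducible module generated
by a vector $v$ such that $cv=v$ and $a_iv=0$ for all $a\in\fg$ and
$i\ge0$. It is graded so that $v$ has degree zero and $a_{-i}$ raises
degrees by $i$. We use the following two consequences of the vertex
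operator construction of $L$.

\begin{thm}[Frenkel--Kac \cite{FK}; see also \cite{LP}]\label{thm-FK}
\begin{enumerate}
\item We have $\sum_n(\dim L_n)q^n=\theta(q)/\varphi(q)$.
\item For every $n\in\ZZ$, the operator $\sum_{i+j=n}E_iE_j$ is zero on $L$.
\end{enumerate}
\end{thm}

\subsection{A family of algebras of length five}

\begin{defn}
For a field $F$ and a symmetric $3\times3$ matrix $\beta=(\beta_{ij})$
over $F$, we put
\[
\Lambda_\beta(F):=F[x_1,x_2,x_3,z]\big/
\bigl(x_ix_j-\beta_{ij}z,\ x_iz,\ z^2\ ;\ 1\le i,j\le3\bigr).
\]
\end{defn}

The next proposition is the key estimate. For nondegenerate $\beta$, it
is the easy half of the known description of the associated graded
algebra of $L$ \cite{Feigin,vEH}, and we recall the argument.

\begin{prop}\label{prop-five}
For every symmetric matrix $\beta$ with rational entries,
\[
H_{\Lambda_\beta(k)}\succeq\theta/\varphi .
\]
\end{prop}

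\begin{proof}
Put $x_i(t):=\sum_{j\ge1}x_i^{(j)}t^j$ and $z(t):=\sum_{j\ge1}z^{(j)}t^j$.
The series in question is the Hilbert series of the quotient $G_\beta$ of
$k[x_i^{(j)},z^{(j)};j\ge1]$ by the coefficients of
\[
x_i(t)x_l(t)-\beta_{il}z(t),\qquad x_i(t)z(t),\qquad z(t)^2 .
\]
These equations are defined over $\QQ$, so the series does not depend on
$k$. We may therefore suppose that $k=\CC$. We prove the inequality for
all complex $\beta$.

First let $\beta$ be the identity matrix. Eliminating $z=x_1^2$, we obtain
\[
\Lambda_\beta(\CC)=\CC[x_1,x_2,x_3]\big/
\bigl(x_ix_l,\ x_i^2-x_l^2\ ;\ i\ne l\bigr).
\]
Indeed, the ideal on the right contains all monomials of degree three.
We identify $x_1,x_2,x_3$ with an orthonormal basis of $\fg$ for the trace
form. Then the displayed quadrics span the kernel $Q$ of the map
$\Sym^2\fg\to\CC$ given by this form. The space $Q$ is the irreducible
$\fg$-module of dimension five, and it contains $E^2$.

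Let $\fg_-$ be the span of the $a_{-j}$ with $j\ge1$, and identify
$a^{(j)}$ with $a_{-j}$. For each $N$, define a $\fg$-equivariant map
\[
\rho_N:\Sym^2\fg\to\Sym(\fg_-),\qquad
ab\mapsto\sum_{\substack{i+j=N\\ i,j\ge1}}a^{(i)}b^{(j)} .
\]
Then $G_\beta$ is the quotient of $\Sym(\fg_-)$ by the ideal generated
by all the $\rho_N(Q)$.

On the other hand, $L=U(\fg_-)v$. The Poincar\'e--Birkhoff--Witt
filtration of $U(\fg_-)$ induces a filtration of $L$. Its associated
graded module is $\Sym(\fg_-)/\fa$ for an ideal $\fa$, which is homogeneous
for the weight. The operators $a_0$ kill $v$ and normalize $\fg_-$, so
$\fa$ is stable under $\fg$. The $E_i$ commute with each other, and they
kill $v$ for $i\ge0$. Hence Theorem \ref{thm-FK} (2) gives
\[
\sum_{\substack{i+j=N\\ i,j\ge1}}E_{-i}E_{-j}v=0 .
\]
This shows that $\rho_N(E^2)\in\fa$, and therefore $\rho_N(Q)\subseteq\fa$.
Thus $G_\beta$ surjects onto $\Sym(\fg_-)/\fa$, compatibly with weights.
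By Theorem \ref{thm-FK} (1), the inequality holds for the identity matrix.
By a linear change of the $x_i$, it holds whenever $\det\beta\ne0$.

Now fix $n$. The part $(G_\beta)_n$ of weight $n$ is the cokernel of a
finite matrix whose entries are polynomials in the $\beta_{il}$.
So the function $\beta\mapsto\dim(G_\beta)_n$ is upper semicontinuous.
The set of $\beta$ with $\dim(G_\beta)_n\ge\dim L_n$ is therefore Zariski
closed. It contains the dense set $\{\det\beta\ne0\}$, and hence every
$\beta$.
\end{proof}

\begin{cor}\label{cor-lower}
Let $(R,\fm,\kappa)$ be a local algebra, and $r$ the transcendence degree
of $\kappa$ over $k$. Suppose that $\dim_\kappa\fm/\fm^2\ge3$ and
$\fm^2\ne0$. Then
\[
H_R\succeq\theta\,\varphi^{-r-1}.
\]
\end{cor}

\begin{proof}
The extension $\kappa/k$ is separable. So the Artinian ring $R/\fm^3$ has
a coefficient field containing $k$ \cite[Th.\ 28.3]{Matsumura}, which we
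identify with $\kappa$. We claim that $R/\fm^3$ surjects onto
$\Lambda_\beta(\kappa)$ for some $\beta$ over $\kappa$.

If $\dim\fm/\fm^2\ge4$, then $R/\fm^2$ surjects onto the algebra
$\kappa\oplus\kappa^4$ with square-zero maximal ideal. This algebra is
$\Lambda_0(\kappa)$.

Suppose that $\dim\fm/\fm^2=3$. By Nakayama's lemma, $\fm^2/\fm^3\ne0$.
Every hyperplane of $\fm^2/\fm^3$ is an ideal of $R/\fm^3$. The quotient
by such a hyperplane has a basis $1,x_1,x_2,x_3,z$, where the $x_i$
generate the maximal ideal and $z$ spans its square. Its multiplication
table is that of some $\Lambda_\beta(\kappa)$. This proves the claim.

Over a finite extension $\kappa'$ of $\kappa$, the matrix $\beta$ is
congruent to a diagonal matrix $\gamma$ with entries in $\{0,1\}$. Then
\[
\Lambda_\beta(\kappa)\otimes_\kappa\kappa'
\cong\kappa'\otimes_k\Lambda_\gamma(k).
\]
From Lemma \ref{lem-series} and Proposition \ref{prop-five}, we obtain
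\[
H_R\succeq H_{\Lambda_\beta(\kappa)}
=\varphi^{-r}H_{\Lambda_\gamma(k)}\succeq\theta\,\varphi^{-r-1}.
\qedhere
\]
\end{proof}

\subsection{First order neighborhoods}

The following estimate is needed only in \S \ref{sec-edim}. Its proof is
the functional realization of Feigin and Stoyanovsky \cite{FS}.

\begin{prop}\label{prop-square-zero}
Let $\Lambda:=k[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$ with $e\ge1$.
Then for every $m\ge1$,
\[
H_\Lambda(q)\succeq q^{e(e+1)m^2/2}\prod_{j=1}^m(1-q^j)^{-e}.
\]
\end{prop}

\begin{proof}
Let $S:=k[x_i^{(j)};1\le i\le e,\ j\ge1]$, and put
$x_i(t):=\sum_{j\ge1}x_i^{(j)}t^j$. Let $I\subseteq S$ be the ideal
generated by the coefficients of all the products $x_i(t)x_l(t)$.
Then $H_\Lambda$ is the Hilbert series of $S/I$. Besides the weight,
$S$ and $I$ are graded by the degrees in each of the $e$ sets of
variables $\{x_i^{(j)}\}_j$. Let $S(m,n)$ be the part of multidegree
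$(m,\dots,m)$ and weight $n$.

Take variables $t_{ia}$ with $1\le i\le e$ and $1\le a\le m$.
Extend a linear form $\lambda$ on $S(m,n)$ by zero to the other weights,
and put
\[
F_\lambda:=\lambda\Bigl(\prod_{i,a}x_i(t_{ia})\Bigr).
\]
This identifies the dual of $S(m,n)$ with the space of homogeneous
polynomials of degree $n$ which are divisible by all the $t_{ia}$ and
symmetric in $t_{i1},\dots,t_{im}$ for each $i$. The part of $I$ of
multidegree $(m,\dots,m)$ is spanned by the coefficients of the series
obtained from $\prod x_i(t_{ia})$ by identifying two of the variables.
So $\lambda$ kills $I\cap S(m,n)$ if and only if $F_\lambda$ vanishes
whenever two variables coincide.

The polynomial
\[
D:=\prod_{i,a}t_{ia}\cdot\prod_i\prod_{a<b}(t_{ia}-t_{ib})^2\cdot
\prod_{i<l}\prod_{a,b}(t_{ia}-t_{lb})
\]
has all these properties, and its degree is
\[
em+em(m-1)+\binom e2m^2=\frac{e(e+1)m^2}{2}.
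\]
The product of $D$ with any homogeneous polynomial which is symmetric in
each of the $e$ sets of variables has the same properties. Counting these
products proves the proposition.
\end{proof}

\section{Regularity in codimension one}\label{sec-codim-one}

Here we compare Corollary \ref{cor-lower} with the rank of $P_n$, and
deduce the main theorem.

\subsection{One-dimensional local algebras}

Throughout this subsection, $(R,\fm,\kappa)$ is a reduced local algebra of
Krull dimension one. We denote by $d-1$ the transcendence degree of
$\kappa$ over $k$. Then the residue field of every minimal prime of $R$
has transcendence degree $d$. We fix a nonzerodivisor $x\in\fm$, and put
\[
\ell:=\length(R/xR).
\]
Let $T_n\subseteq P_n(R)$ be the torsion submodule. It has finite length.

\begin{lem}\label{lem-upper}
For every $n$, we have $\mu(P_n(R))\le\length(T_n)+\ell\,p_d(n)$.
\end{lem}

\begin{proof}
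Put $M:=P_n(R)/T_n$. By Lemma \ref{lem-basic} (2) and (4), $M$ has rank
$p_d(n)$ at every minimal prime. So $M$ contains a free module $F$ of rank
$p_d(n)$ such that $M/F$ has finite length. Multiplication by $x$ is
injective on $F$ and on $M$. On $M/F$, its kernel and cokernel have the
same length. The snake lemma now gives
\[
\mu(M)\le\length(M/xM)=\length(F/xF)=\ell\,p_d(n).
\]
Since $\mu(P_n(R))\le\mu(T_n)+\mu(M)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop-three}
If $\dim_\kappa\fm/\fm^2\ge3$, then
\begin{equation}\label{eq-torsion}
\sum_{n\ge0}\length(T_n)\,q^n\succeq
\bigl(\theta(q)-\ell\bigr)\varphi(q)^{-d}.
\end{equation}
Moreover the sequence $\length(T_n)/p_d(n)$ is unbounded.
\end{prop}

\begin{proof}
Since $R$ is not Artinian, $\fm^2\ne0$. So Corollary \ref{cor-lower}
gives $H_R\succeq\theta\varphi^{-d}$. Together with Lemma \ref{lem-upper},
this proves \eqref{eq-torsion}.

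Suppose that $\length(T_n)\le Cp_d(n)$ for all $n$. Then both sides of
\eqref{eq-torsion} converge for real $0<q<1$, and we obtain
$\theta(q)\le C+\ell$ on this interval. This is absurd, because
$\theta(q)\to\infty$ as $q\to1$.
\end{proof}

The remaining case is that of a hypersurface, which is classical
\cite{Berger,Lipman}.

\begin{prop}\label{prop-two}
If $\dim_\kappa\fm/\fm^2=2$, then $T_1\ne0$.
\end{prop}

\begin{proof}
Write $R$ as a quotient of a regular local algebra $(S,\fn)$. After
dividing $S$ by a part of a regular system of parameters, we may suppose
that the kernel lies in $\fn^2$. Then $\dim S=2$. The kernel is an
intersection of primes of height one, and $S$ is factorial. So $R=S/(f)$
with $f\in\fn^2$.

Since $k$ has characteristic zero, $\Omega_{S/k}$ is free of rank $d+1$.
We have the conormal sequence
\[
R\xrightarrow{\ df\ }R^{d+1}\to\Omega_{R/k}\to0 .
\]
The module $\Omega_{R/k}$ has rank $d$ at every minimal prime. Hence the
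first map is injective at the minimal primes, and so it is injective.
Its entries lie in $\fm$. Therefore it induces the zero map
$\Ext^1_R(\kappa,R)\to\Ext^1_R(\kappa,R^{d+1})$, and
$\Hom_R(\kappa,\Omega_{R/k})$ surjects onto $\Ext^1_R(\kappa,R)$.
The latter module is nonzero, as $R$ has depth one. Thus
$\Omega_{R/k}=P_1(R)$ contains a copy of $\kappa$.
\end{proof}

\begin{cor}\label{cor-regular}
The ring $R$ is regular if and only if $P_n(R)$ is torsion-free for
every $n$.
\end{cor}

\begin{proof}
If $R$ is regular, then it is a localization of an \'etale algebra over a
polynomial ring, and the $P_n(R)$ are free by Lemma \ref{lem-basic} (2).
If it is not, then Proposition \ref{prop-three} or
Proposition \ref{prop-two} applies.
\end{proof}

\begin{rem}
For $d=1$, Berger's conjecture is the assertion that it suffices to
consider $n=1$ in this corollary.
\end{rem}

\subsection{Schemes with reduced arc schemes}

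\begin{thm}\label{thm-main}
Let $X$ be a scheme of finite type over $k$ such that $J_\infty X$ is
reduced. Then $X$ is reduced and regular in codimension one.
\end{thm}

\begin{proof}
We may suppose that $X=\Spec A$. By Proposition \ref{prop-torsion-free},
$A$ is reduced and $J(A)$ embeds into $\prod_iJ(K_i)$. Let $\fp$ be a
prime of height one. Localizing this embedding at $\fp$, we see that
every $P_n(A_\fp)=P_n(A)_\fp$ is torsion-free. By
Corollary \ref{cor-regular}, $A_\fp$ is regular.
\end{proof}

\begin{cor}\label{cor-curve}
A scheme $X$ of finite type over $k$ of dimension one is smooth if and
only if $J_\infty X$ is reduced.
\end{cor}

\begin{proof}
The arc scheme of a smooth scheme is reduced. Conversely, if $J_\infty X$
is reduced, then $X$ is regular by the theorem. As $k$ is perfect, $X$ is
smooth.
\end{proof}

\begin{cor}
Let $X$ be a scheme of finite type over $k$ which satisfies $(S_2)$.
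If $J_\infty X$ is reduced, then $X$ is normal.
\end{cor}

\begin{proof}
Combine the theorem with Serre's criterion.
\end{proof}

\section{Embedding dimension}\label{sec-edim}

In this last section, we count generators at points of arbitrary
codimension. Lemma \ref{lem-upper} is no longer available, but a weaker
bound with a polynomial factor takes its place.

\subsection{The growth of the reduced arc algebra}

\begin{lem}\label{lem-polynomial}
Let $A$ be a $k$-algebra of finite type and of dimension $d\ge1$ such that
$J(A)$ is reduced. Then there exists $C>0$ such that for every $n$, the
$A$-module $P_n(A)$ is generated by at most $C(n+1)^dp_d(n)$ elements.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_N$ generate $A$. Let $V_n\subseteq J(A)$ be the
$k$-span of the monomials of weight $n$ in the $x_i^{(j)}$ with $j\ge1$.
Since $V_n$ generates $P_n(A)$, it is enough to bound $\dim_kV_n$.
By Proposition \ref{prop-torsion-free}, it is then enough to bound the
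dimension of the image of $V_n$ in $J(K)$, where $K$ is the residue field
of a minimal prime of $A$.

Let $y_1,\dots,y_s$ be a transcendence basis of $K/k$. We have $s\le d$.
Let $\partial_1,\dots,\partial_s$ be the corresponding partial derivations
of $K$. Invert, in the image of $A$, a common denominator of the
$\partial_ax_i$. We obtain a finitely generated subalgebra $B\subseteq K$
which is stable under the $\partial_a$. Choose a finite-dimensional
subspace $W\subseteq B$ which generates $B$ and contains $1$ and the $x_i$.
Write $W^m$ for the span of the products of $m$ elements of $W$.
Then $\dim_kW^m=O(m^s)$. There is an integer $c\ge0$ with
$\partial_aW\subseteq W^{c+1}$ for all $a$, and the Leibniz rule gives
$\partial_aW^m\subseteq W^{m+c}$.

In $J(K)[[t]]$, we have Taylor's formula
\[
f(t)=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}
\prod_{a=1}^s\Bigl(\sum_{j\ge1}y_a^{(j)}t^j\Bigr)^{\alpha_a}
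\qquad(f\in K).
\]
Indeed, both sides are ring homomorphisms in $f$ which agree modulo $t$
and on the $y_a$, and $K$ is \'etale over $k(y_1,\dots,y_s)$.
Hence for $j\ge1$, the element $x_i^{(j)}$ is a polynomial of weight $j$
in the $y_a^{(l)}$, $l\ge1$, with coefficients in
$W^{1+cj}\subseteq W^{(c+1)j}$. So the image of $V_n$ consists of
polynomials of weight $n$ with coefficients in $W^{(c+1)n}$. Its dimension
is at most $p_s(n)\dim W^{(c+1)n}$, which gives the required bound.
\end{proof}

\begin{cor}\label{cor-growth}
Under the same hypotheses, every local ring $R$ of $A$ satisfies
\[
\limsup_{\varepsilon\to+0}\ \varepsilon\log H_R(\exp(-\varepsilon))
\le\frac{\pi^2d}{6}.
\]
\end{cor}

\begin{proof}
For $\varepsilon>0$, we have
\[
-\log\varphi(\exp(-\varepsilon))
=\sum_{m\ge1}\frac1{m(\exp(m\varepsilon)-1)}\le\frac{\pi^2}{6\varepsilon}.
\]
Fix $0<\delta<1$. There is a constant $C'$ such that
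$(n+1)^d\exp(-\delta\varepsilon n)\le C'\varepsilon^{-d}$ for all $n\ge0$
and $0<\varepsilon\le1$. By Lemma \ref{lem-polynomial},
\[
H_R(\exp(-\varepsilon))\le
CC'\varepsilon^{-d}\varphi\bigl(\exp(-(1-\delta)\varepsilon)\bigr)^{-d}.
\]
So the upper limit is at most $\pi^2d/(6(1-\delta))$, and we let
$\delta\to0$.
\end{proof}

\subsection{A bound for the tangent spaces}

\begin{thm}\label{thm-edim}
Let $X$ be a scheme of finite type over $k$ of dimension $d$ such that
$J_\infty X$ is reduced. Let $e$ be the embedding dimension of $X$ at a
closed point. Then
\[
e+1\le\exp\bigl(\pi\sqrt d\,\bigr).
\]
\end{thm}

\begin{proof}
We may suppose that $e\ge1$. Since $X$ is reduced, we then have $d\ge1$.
Let $(R,\fm,\kappa)$ be the local ring of the point. The field $\kappa$ is
finite over $k$, and $R/\fm^2\cong\kappa\otimes_k\Lambda$ with $\Lambda$
as in Proposition \ref{prop-square-zero}. By Lemma \ref{lem-series},
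$H_R\succeq H_\Lambda$. Using $1-\exp(-j\varepsilon)\le j\varepsilon$,
we obtain for every $m\ge1$,
\[
H_R(\exp(-\varepsilon))\ge
\exp\Bigl(-\frac{e(e+1)m^2\varepsilon}{2}\Bigr)\,(\varepsilon^mm!)^{-e}.
\]
Fix $u>0$, take $m=\lfloor u/\varepsilon\rfloor$, and let
$\varepsilon\to0$. Stirling's formula and Corollary \ref{cor-growth} give
\[
eu(1-\log u)-\frac{e(e+1)u^2}{2}\le\frac{\pi^2d}{6}.
\]
Put $h:=\log(e+1)$ and $u=w/(e+1)$. Since $\log w\le w-1$, the left hand
side is
\[
\frac e{e+1}\Bigl(w(1+h-\log w)-\frac{w^2}2\Bigr)
\ge\frac e{e+1}\Bigl(w(h+2)-\frac{3w^2}2\Bigr).
\]
Choosing $w=(h+2)/3$, we find that
\[
\frac e{e+1}(h+2)^2\le\pi^2d .
\]
As $h\le e$, we have $e(h+2)^2\ge eh^2+4eh\ge(e+1)h^2$.
Hence $h^2\le\pi^2d$, which is the assertion.
\end{proof}

\end{document}
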